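\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eu{\mathrm{e}}
\def\iu{\mathrm{i}}
\def\du{\,\mathrm{d}}
\def\wY{\widetilde{Y}}
\def\hC{\widehat{C}}
\def\bC{\widehat{\mathbf{C}}}
\def\cE{\mathcal{E}}
\def\sG{\mathsf{G}}
\def\sQ{\mathsf{Q}}
\def\sR{\mathsf{R}}
\def\sA{\mathsf{A}}
\def\fp{\mathfrak{p}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title[Sharp Decay of Capacitance Matrices]{Sharp Decay of Capacitance Matrices in Crystals with Line Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the off-diagonal entries of the capacitance matrices of planar resonator crystals with line defects. Exponential bounds with unidentified rates were known. For every crystal that is periodic in one direction and every Bloch phase $|\alpha|<\pi$, we show that the quasi-periodic capacitance coefficients decay, up to constant factors, exactly like the slowest harmonic function vanishing on the inclusions. The statement fails at $\alpha=\pm\pi$. Its proof rests on a rearrangement of phases, which gives a Harnack inequality for complex-valued potentials. For a line defect we also estimate every entry of the full capacitance matrix from both sides. Three regimes occur, with prefactors $1$, $|m|^{-1/2}$ and $|m|^{-3/2}$ along the defect. These results give the best decay constants and the exact order of the tight-binding error.
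\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
A line defect in a crystal of high-contrast resonators can guide waves whose wavelength far exceeds the lattice spacing \cite{AHY}. To leading order in the contrast, such waves are described by an infinite capacitance matrix. A tight-binding model keeps only a few diagonals of this matrix, so its accuracy is decided by the size of the discarded entries.

For periodic crystals these entries decay exponentially \cite{AQ}. Ammari, Hiltunen, Liu, Miao and Zhu \cite{AHLMZ} treated planar crystals that are periodic in one direction only. Their main results \cite[Theorems 2.1 and 2.2]{AHLMZ} bound the off-diagonal entries of the full and the quasi-periodic capacitance matrix by
\begin{equation}\label{eq:old}
|C^{p,q}_{m,n}|\lesssim\min\{\rho^{|m-p|},\rho^{|n-q|}\},\qquad
\sup_\alpha|\hC^\alpha_{n,q}|\lesssim\widetilde\rho^{\,|n-q|},
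\end{equation}
for some $\rho,\widetilde\rho\in(0,1)$. Upper bounds of this type have since been proved for non-periodic systems by heat kernel estimates \cite{AMQ}, and beyond the subwavelength regime by a Combes--Thomas argument \cite{ALMQV}. Ammari and Thalhammer \cite{AT} obtained bounds from both sides for arrays of balls in $\R^3$. Their bounds match for chains and screens. For crystals, the upper and lower exponential rates are allowed to differ.

These results leave open the true rate, the algebraic prefactor and the influence of the defect. Moreover, we know of no lower bound for $\hC^\alpha_{n,q}$ when $\alpha\ne0$. This entry is an oscillating sum, so positivity arguments do not apply to it. We answer these questions in the setting of \cite{AHLMZ}.

\subsection{Main contributions}
\begin{enumerate}
\item \textbf{Exact order of the quasi-periodic capacitance matrix.} Theorem~\ref{thm:quasi} determines $|\hC^\alpha_{n,q}|$ up to constant factors, for every geometry allowed in \cite{AHLMZ} and every $|\alpha|<\pi$. This range cannot be enlarged. Corollary~\ref{cor:band} gives the exact order of the error of the banded approximation.
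\item \textbf{Exact order of the full capacitance matrix.} Theorem~\ref{thm:long} identifies the decay rate in the periodic direction, again for every such geometry. For a line defect, Theorem~\ref{thm:full} determines every entry up to constant factors. Corollary~\ref{cor:best} gives the best $\rho$ and $\widetilde\rho$ in \eqref{eq:old}.
\end{enumerate}

The main new tool is the rearrangement in Lemma~\ref{lem:rearr}. It refines the convexity inequality for gradients \cite{LL}, and it uses planarity through Hopf's chord theorem \cite{Hopf}. We pass from it to a Harnack inequality by Moser's logarithmic method \cite{Moser}. The closest earlier result that we know is due to Helffer, Hoffmann-Ostenhof and Nadirashvili \cite{HHN}, who showed under a reflection symmetry that planar Floquet ground states have no zeros when the phase is not $\pi$. A related rigidity of planar Bloch spectra is known for dimers \cite{KO}.

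For the full matrix we adapt ideas from probability. The bulk estimate is of Ornstein--Zernike type, as in \cite{NS,MT}. We also use the cycle lemma \cite{DM} and renewal theory with infinite mean \cite{GL}. The three regimes are familiar from pinning models \cite{Fisher} and from spin systems with a defect line \cite{OV}.

\subsection{Organization of the paper}
Section~\ref{sec:setting} describes the geometry and states the results. Section~\ref{sec:quasi} treats the quasi-periodic matrix and Section~\ref{sec:full} the full matrix. Section~\ref{sec:conclude} lists what remains open. The appendices contain a local limit estimate and three convolution estimates.

\section{Problem setting and main results}\label{sec:setting}
Let $v_1=(1,0)$ and $v_2=(b,h)$ with $h>0$. For $z=(m,n)\in\Z^2$ put
\[
y_z=mv_1+nv_2,\qquad Y_z=y_z+[0,1)v_1+[0,1)v_2 .
\]
We write $y_n=y_{0,n}$, $\wY=\bigcup_nY_{0,n}$, $\Gamma_n=\{x_2=nh\}$ and $\langle k\rangle=1+|k|$.

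\begin{assump}\label{ass}
There is $r\in(0,1/8)$ such that each cell $Y_z$ contains one inclusion $D_z$ with the following properties. It is open and connected with smooth boundary, it contains a disk of radius $r$, and its distance from $\partial Y_z$ is at least $r$. Moreover, $D_{m,n}=D_{0,n}+mv_1$.
\end{assump}

This is the setting of \cite{AHLMZ} without the uniform Lipschitz condition. It is assumed throughout. Filling the cavities of an inclusion changes no capacitance coefficient, so we assume that there are none. Then $D=\bigcup_zD_z$ has a connected exterior $\Omega=\R^2\setminus\overline D$. A \emph{grounded field} is a continuous function that is harmonic in $\Omega$ and zero on $D$. It is \emph{positive} if it is positive in $\Omega$.

We say that $D$ is a \emph{line defect} if there are an inclusion $D^0$ and an integer $L\ge1$ such that $D_{0,n}=D^0+nv_2$ for $|n|\ge L$. The \emph{bulk crystal} is then $D_{\rm b}=\bigcup_z(D^0+y_z)$.

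\subsection{Capacitance matrices}
Let $U_z\in H^1(\R^2)$ be harmonic in $\Omega$, equal to $1$ on $D_z$ and equal to $0$ on the other inclusions. A function $u$ is \emph{quasi-periodic} with phase $\alpha\in[-\pi,\pi]$ if $u(x+v_1)=\eu^{\iu\alpha}u(x)$. Let $U_q^\alpha\in H^1(\wY)$ be quasi-periodic, harmonic in $\Omega$ and equal to $\delta_{nq}$ on $D_{0,n}$. With $\nu$ pointing out of the inclusions, set
\[
C^{p,q}_{m,n}=-\int_{\partial D_{m,n}}\partial_\nu U_{p,q},\qquad
\hC^\alpha_{n,q}=-\int_{\partial D_{0,n}}\partial_\nu U^\alpha_q
=\int_{\wY}\overline{\nabla U_n^\alpha}\cdot\nabla U_q^\alpha .
\]
The full matrix is symmetric with negative off-diagonal entries. The matrix $\bC^\alpha=(\hC^\alpha_{n,q})$ is Hermitian, and
\begin{equation}\label{eq:bloch}
\hC^\alpha_{n,q}=\sum_p\eu^{\iu\alpha p}C^{p,q}_{0,n};
\end{equation}
see \cite[Section 2]{AHLMZ}. The notation $A\asymp B$ means $A\lesssim B\lesssim A$. Unless stated otherwise, the implied constants may depend on the geometry but not on the indices.

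\subsection{The quasi-periodic matrix}
For $q<n$ let $T^\alpha(q,n)$ be the supremum of $|u(x)|$ over $x\in\Gamma_n$ and over all continuous quasi-periodic $u$ on $\{x_2\ge qh\}$ that are harmonic outside the inclusions, vanish on them, and satisfy $|u|\le1$. Thus $T^\alpha$ measures the slowest decay that the geometry permits.

\begin{theorem}\label{thm:quasi}
Let $|\alpha|\le\alpha_0<\pi$. There is a quasi-periodic grounded field $\Psi^\alpha$ without zeros in $\Omega$ such that
\begin{equation}\label{eq:quasi}
|\hC^\alpha_{n,q}|\asymp\frac{|\Psi^\alpha(y_n)|}{|\Psi^\alpha(y_q)|}\asymp T^\alpha(q,n)
\qquad\text{for all }q<n.
\end{equation}
The constants depend only on $\alpha_0$, $r$ and $v_2$.
\end{theorem}

\begin{remark}
The theorem fails at $\alpha=\pm\pi$. Take $v_2=(1/2,\sqrt3/2)$ and equal disks at the cell centers. Reflection in the vertical axis of $D_{0,q}$ maps $D_{m,n}$ to $D_{q-n-m,n}$. By \eqref{eq:bloch}, $\hC^{\pi}_{n,q}=0$ whenever $n-q$ is odd.
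\end{remark}

Let $\bC^\alpha_{t,N}$ be the matrix obtained by deleting the entries with $|n-q|>N$.

\begin{corollary}\label{cor:band}
Let $|\alpha|\le\alpha_0<\pi$ and $N\ge0$. Then
\[
\|\bC^\alpha-\bC^\alpha_{t,N}\|\asymp\inf_{\mathbf B}\|\bC^\alpha-\mathbf B\|\asymp\sup_q\frac{|\Psi^\alpha(y_{q+N+1})|}{|\Psi^\alpha(y_q)|},
\]
where the norm is the operator norm on $l^2(\Z)$ and $\mathbf B$ ranges over all matrices of bandwidth $N$. For a line defect and $n\neq q$,
\[
|\hC^\alpha_{n,q}|\asymp\eu^{-\eta(\alpha)|n-q|},\qquad \|\bC^\alpha-\bC^\alpha_{t,N}\|\asymp\eu^{-\eta(\alpha)N}.
\]
Here $\eta(\alpha)$ is the smallest $t>0$ for which the bulk crystal has a nonzero quasi-periodic grounded field with $u(x+v_2)=\zeta u(x)$ and $|\zeta|=\eu^{-t}$.
\end{corollary}

\subsection{The full matrix}
\begin{theorem}\label{thm:long}
There is a largest $\gamma$ for which a positive grounded field satisfies $u(x+v_1)=\eu^{\gamma}u(x)$. It is positive, and for all $n,q$,
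\[
\lim_{|m|\to\infty}\frac{-\log|C^{0,q}_{m,n}|}{|m|}=\gamma .
\]
\end{theorem}

For line defects we need some quantities attached to the bulk crystal.

\begin{proposition}\label{prop:K}
Consider the set of $\beta\in\R^2$ for which the bulk crystal has a positive grounded field with $u(x+v_i)=\eu^{\beta_i}u(x)$, $i=1,2$. This set is an analytic curve of positive curvature. It bounds a compact convex set $K=-K$ with $0$ in its interior.
\end{proposition}

For $z\in\R^2$, $j\in\R$ and $|s|\le\gamma_0$ define
\[
\xi(z)=\max_{\beta\in K}\beta\cdot z,\qquad \gamma_0=\xi(1,0),\qquad
\kappa_j(s)=\max\{jt:(s,t)\in K\}.
\]

\begin{theorem}\label{thm:full}
Let $D$ be a line defect. Write $z=(m-p,n-q)$ and $E(z)=|z|^{-1/2}\eu^{-\xi(z)}$. Exactly one of the following statements holds, and it holds for all indices with $z\ne0$.
\begin{enumerate}
\item[(i)] We have $\gamma<\gamma_0$ and
\[
|C^{p,q}_{m,n}|\asymp E(z)+\frac{\eu^{-\Phi(\bar s)}}{1+(\gamma-|\bar s|)\sqrt{|n|+|q|}},
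\]
where $\bar s$ maximizes $\Phi(s)=s(m-p)+\kappa_{-q}(s)+\kappa_n(s)$ on $[-\gamma,\gamma]$.
\item[(ii)] We have $\gamma=\gamma_0$ and $|C^{p,q}_{m,n}|\asymp E(z)$.
\item[(iii)] We have $\gamma=\gamma_0$ and
\[
|C^{p,q}_{m,n}|\asymp E(z)\min\Big\{1,\frac{1+|n|+|q|+\max\{nq,0\}}{|z|}\Big\}.
\]
\end{enumerate}
Case {\rm(i)} holds if $D\subsetneq D_{\rm b}$, case {\rm(ii)} if $D=D_{\rm b}$, and case {\rm(iii)} if $D\supsetneq D_{\rm b}$.
\end{theorem}

Along the defect the three cases give $|C^{0,0}_{m,0}|\asymp|m|^{-\mu}\eu^{-\gamma|m|}$ with $\mu=0$, $1/2$ and $3/2$. The rows of smaller disks in \cite[Sections 6.2 and 6.3]{AHLMZ} belong to case (i). There the decay along the defect is exponentially slower than in the bulk.

\begin{corollary}\label{cor:best}
Let $D$ be a line defect, and let $b_1,b_2>0$ satisfy $(b_1,0),(0,b_2)\in\partial K$. The smallest constants for which \eqref{eq:old} holds are
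\[
\rho=\eu^{-\min\{\gamma,b_1,b_2\}},\qquad\widetilde\rho=\eu^{-b_2}.
\]
\end{corollary}

\section{Proof of the quasi-periodic estimate}\label{sec:quasi}
In this section $|\alpha|\le\alpha_0<\pi$, and we omit the superscript $\alpha$. The last step of the proof perturbs the problem by a potential, so we include one from the start. Let $V$ be measurable and $v_1$-periodic with $0\le V\le1$, and let $V=0$ at distance more than $r/2$ from $\bigcup_j\Gamma_j$. Put
\[
\cE(u)=\int_{\wY}\big(|\nabla u|^2+V|u|^2\big).
\]
Until Section~\ref{sec:end}, $U_q$ denotes the quasi-periodic minimizer of $\cE$ with $U_q=\delta_{nq}$ on $D_{0,n}$. Its flux $\hC_{n,q}$ is the sesquilinear form of $\cE$ evaluated at $(U_n,U_q)$. All constants depend only on $\alpha_0$, $r$ and $v_2$.

The function $U_q$ is locally Lipschitz and solves $\Delta U_q=VU_q$ in $\Omega$. Its modulus is at most $1$ and is subharmonic in $\Omega$. Seen from $\Gamma_{j\pm1}$, the inclusions in the half-plane bounded by $\Gamma_j$ have harmonic measure bounded below. Hence there is $\theta<1$ with
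\begin{equation}\label{eq:decay}
\sup_{\Gamma_{j+1}}|U_q|\le\theta\sup_{\Gamma_j}|U_q|\quad(j>q),\qquad
\sup_{\Gamma_{j-1}}|U_q|\le\theta\sup_{\Gamma_j}|U_q|\quad(j\le q).
\end{equation}

\subsection{Rearrangement of phases}
We use Hopf's chord theorem \cite{Hopf}: if a compact connected subset of the plane contains two points differing by $kv_1$, with $k\in\Z\setminus\{0\}$, then it contains two points differing by $v_1$.

\begin{lemma}\label{lem:rearr}
Let $f,g$ be locally Lipschitz and quasi-periodic, and let $\lambda=|\alpha|/\pi$. Put $R=(|f|^2+|g|^2)^{1/2}$, and define $t\in[0,\pi/2]$ on $O=\{R>0\}$ by $|f|=R\cos t$, $|g|=R\sin t$. There is a locally Lipschitz quasi-periodic function $w$ with $|w|=R$ and
\begin{equation}\label{eq:rearr}
|\nabla w|^2\le|\nabla f|^2+|\nabla g|^2-(1-\lambda^2)R^2|\nabla t|^2\quad\text{a.e.},
\end{equation}
where the last term is zero outside $O$.
\end{lemma}

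\begin{proof}
For $\alpha=0$ take $w=R$. Let $\alpha\ne0$. Along a polygonal path $\fp$ in $O$, denote derivatives by dots and put $Q_f=|\dot f|^2-(|f|^{\textstyle\cdot})^2\ge0$. Then
\begin{equation}\label{eq:polar}
|\dot f|^2+|\dot g|^2=\dot R^2+R^2\dot t^{\,2}+Q_f+Q_g .
\end{equation}
Define the length
\[
\ell(\fp)=\int\Big(\lambda^2\dot t^{\,2}+\frac{Q_f+Q_g}{R^2}\Big)^{1/2}.
\]
It is additive and invariant under translation by $v_1$. Let $d(x,x')\in[0,\infty]$ be the infimum of the lengths of paths from $x$ to $x'$.

\emph{Step 1: a path from $x$ to $x\pm v_1$ has length at least $|\alpha|$.} We construct a Lipschitz function $F$ along the path with $|F|=|f|$, with opposite values at the two ends, and with $Q_F\le\lambda^{-2}Q_f$. If $f$ vanishes at some point of the path, take $F=|f|$ before that point and $F=-|f|$ after it. Otherwise write $f=|f|\eu^{\iu\varphi}$. The total increment $\Theta$ of $\varphi$ is congruent to $\pm\alpha$ modulo $2\pi$, so $|\Theta|\ge|\alpha|$, and we take $F=|f|\eu^{\iu\pi\varphi/\Theta}$. Construct $G$ from $g$ in the same way. The curve $(F,G)/R$ joins antipodal points of the unit sphere of $\mathbb C^2$. Its squared speed is $\dot t^{\,2}+(Q_F+Q_G)/R^2$. Hence $\pi\le\ell(\fp)/\lambda$.

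\emph{Step 2: $d(x,x+kv_1)\ge|k||\alpha|$.} By Hopf's theorem, a path with displacement $kv_1\ne0$ has a subpath with displacement $\pm v_1$. Remove this subpath and translate the final piece to close the gap. The length drops by at least $|\alpha|$, and $k$ changes by one. We can repeat this as long as the displacement is nonzero, hence at least $|k|$ times.

\emph{Step 3: the new phase.} Choose one point $x_0$ in each class of components of $O$ modulo $\Z v_1$. On that class define
\[
\vartheta(x)=\inf_{k\in\Z}\big\{d(x_0+kv_1,x)+k\alpha\big\}.
\]
Some $k_0$ has $d_0=d(x_0+k_0v_1,x)<\infty$. By Step 2, every term is at least $k_0\alpha-d_0$. Thus $\vartheta$ is finite. It satisfies $\vartheta(x+v_1)=\vartheta(x)+\alpha$ and $|\vartheta(x)-\vartheta(x')|\le d(x,x')$. In particular $\vartheta$ is locally Lipschitz in $O$, and on each horizontal or vertical line
\[
R^2\dot\vartheta^2\le\lambda^2R^2\dot t^{\,2}+Q_f+Q_g\quad\text{a.e.}
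\]
Set $w=R\eu^{\iu\vartheta}$ in $O$ and $w=0$ elsewhere. Using \eqref{eq:polar} and adding the two directions gives \eqref{eq:rearr} in $O$. So $w$ is continuous, has a locally bounded gradient in $O$, and vanishes outside $O$. It is therefore locally Lipschitz, with $\nabla w=0$ a.e.\ outside $O$.
\end{proof}

If $f$ and $g$ are constant on each inclusion, so is $w$, by \eqref{eq:rearr}. Since $|w|^2=|f|^2+|g|^2$, we also have
\begin{equation}\label{eq:gain}
(1-\lambda^2)\int_{\wY}R^2|\nabla t|^2\le\cE(f)+\cE(g)-\cE(w).
\end{equation}

\subsection{A Harnack inequality for complex potentials}
\begin{lemma}\label{lem:harnack}
Let $B$ be a disk of radius $s\le1/8$ with $2B\subset\Omega$. Then
\[
\sup_{B/2}\big(|U_q|+s|\nabla U_q|\big)\lesssim\inf_{B/2}|U_q|.
\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(2B)$ with $\chi=1$ on $B$ and $\int(|\nabla\chi|^2+\chi^2)\lesssim1$. Apply Lemma~\ref{lem:rearr} to $f=U_q$ and to the quasi-periodic extension $g$ of $\varepsilon\chi$. On the inclusions, $w$ equals a unimodular constant times $U_q$. So $\cE(w)\ge\cE(U_q)$. On $B$ we have $R^2|\nabla t|^2=\varepsilon^2|\nabla|f||^2/(|f|^2+\varepsilon^2)$. Hence \eqref{eq:gain} gives
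\[
\int_B\big|\nabla\log(|f|+\varepsilon)\big|^2\lesssim1
\]
uniformly in $\varepsilon>0$. By Trudinger's inequality \cite{Tru}, a bound on $\|\nabla\phi\|_{L^2(B)}$ bounds the mean of $\eu^{3|\phi-\phi_B|}$ over $B$, where $\phi_B$ is the mean of $\phi$. So the means of $(|f|+\varepsilon)^3$ and $(|f|+\varepsilon)^{-3}$ have a bounded product.

Let $M^3$ be the mean of $|f|^3$ over $B$. We may assume $M>0$. Letting $\varepsilon\to0$, we obtain $\int_B|f|^{-3}\lesssim s^2M^{-3}$. Interior estimates give $|f|+s|\nabla f|\lesssim M$ on $\frac34B$. Suppose that $|f(x)|\le\delta M$ for some $x\in B/2$ and $0<\delta\le1/4$. Then $|f|\lesssim\delta M$ on $B(x,\delta s)$. Hence $(\delta s)^2(\delta M)^{-3}\lesssim s^2M^{-3}$, that is, $\delta\gtrsim1$.
\end{proof}

Since $\Omega$ is connected and $U_q=1$ on $\partial D_{0,q}$, it follows that $U_q$ has no zeros in $\Omega$. Chains of disks give
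\begin{equation}\label{eq:collar}
|U_q|\asymp|U_q(y_n)|,\quad|\nabla U_q|\lesssim|U_q(y_n)|
\quad\text{within distance $r/2$ of }\partial Y_{0,n}.
\end{equation}
We also have
\begin{equation}\label{eq:source}
|U_n|\asymp1\quad\text{on }\overline{Y_{0,n}} .
\end{equation}
Indeed, $U_n$ is harmonic within distance $r/2$ of the connected set $D_{0,n}$, whose diameter is at least $2r$. Beurling's estimate \cite{GM} gives $|U_n(x)-1|\lesssim\operatorname{dist}(x,D_{0,n})^{1/2}$. So $|U_n|\ge1/2$ within a fixed distance $s_0$ of $D_{0,n}$. From any other point of the cell, move straight towards $D_{0,n}$ until the distance equals $s_0$, and apply Lemma~\ref{lem:harnack} along the way.

\subsection{Factorization of the entries}
\begin{proposition}\label{prop:factor}
For $q<l\le n$ we have $|\hC_{n,q}|\asymp|U_q(y_l)|\,|U_n(y_l)|$.
\end{proposition}

\begin{proof}
Green's identity in the part of $\wY$ above $\Gamma_l$ gives
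\[
\hC_{n,q}=\int_{\Gamma_l\cap\wY}\big(\overline{U_n}\,\partial_2U_q-U_q\,\partial_2\overline{U_n}\big).
\]
The lateral terms cancel, and the term at infinity vanishes by \eqref{eq:decay}. The upper bound now follows from \eqref{eq:collar}.

For the lower bound, apply Lemma~\ref{lem:rearr} to $f=aU_q$ and $g=a'U_n$, where $a=1/|U_q(y_l)|$ and $a'=1/|U_n(y_l)|$. The function $w$ is constant on each inclusion. It has modulus $a$ on $D_{0,q}$, modulus $a'$ on $D_{0,n}$, and it vanishes on the other rows. The Dirichlet principle yields
\[
\cE(w)\ge a^2\hC_{q,q}+a'^2\hC_{n,n}-2aa'|\hC_{n,q}|.
\]
Therefore \eqref{eq:gain} becomes
\begin{equation}\label{eq:lower}
2aa'|\hC_{n,q}|\ge(1-\lambda^2)\int_{\wY}R^2|\nabla t|^2 .
\end{equation}
It remains to bound the integral from below by a constant.

Suppose that $l=n$. On $Y_{0,n}$ we have $R\gtrsim1$ by \eqref{eq:source}. We have $t=\pi/2$ on a disk of radius $r$ in $D_{0,n}$, and $\pi/2-t\gtrsim1$ within distance $r/2$ of $y_n$. The Poincar\'e inequality on the cell gives the bound. By \eqref{eq:collar}, this also settles the case $n-l\le k$ for any fixed $k$.

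Suppose that $n-l>k$. By \eqref{eq:decay} and \eqref{eq:collar}, $|f(y_{l+k})|\lesssim\theta^k$ and $|g(y_{l+k})|\gtrsim\theta^{-k}$. Fix $k$ so large that $t(y_{l+k})\ge\pi/3$, and note that $t(y_l)=\pi/4$. In the $r/2$-neighborhood of the segment $[y_l,y_{l+k}]$, \eqref{eq:collar} gives $R\gtrsim1$ and $|\nabla t|\lesssim1$. So $t$ differs by a fixed amount between two disks of fixed radius. The Poincar\'e inequality on this neighborhood gives the bound, since the integrand is periodic.
\end{proof}

Taking $l=n$ and $l=q+1$, and using \eqref{eq:collar} and \eqref{eq:source}, we obtain
\begin{equation}\label{eq:point}
|\hC_{n,q}|\asymp|U_q(y_n)|\asymp|U_n(y_q)|\quad(q<n).
\end{equation}
Consequently,
\begin{equation}\label{eq:mult}
|\hC_{n+1,n}|\asymp1,\qquad|\hC_{n,q}|\asymp|\hC_{n,l}|\,|\hC_{l,q}|\quad(q<l<n).
\end{equation}

\subsection{End of the proof}\label{sec:end}
From now on $U_q$ and $\hC_{n,q}$ refer to $V=0$, and a superscript marks any other potential.

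\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
By \eqref{eq:point} and \eqref{eq:mult}, $|\hC_{n,q}|\asymp|U_j(y_n)/U_j(y_q)|$ for $j<q<n$. The functions $U_j/U_j(y_0)$ are locally bounded as $j\to-\infty$, by \eqref{eq:collar} and the maximum principle. A subsequence converges to a grounded field $\Psi$. The limit inherits Lemma~\ref{lem:harnack}, so it has no zeros in $\Omega$. This proves the first comparison in \eqref{eq:quasi}.

The choice $u=U_{q-1}$ gives $T(q,n)\gtrsim|\hC_{n,q-1}|\asymp|\hC_{n,q}|$. For the converse, let $\mathcal G$ be the quasi-periodic Dirichlet Green operator of $-\Delta$ in $\Omega$, with kernel $G(x,y)$, $y\in\wY$. It is bounded on $L^\infty$, because Brownian motion hits $D$ within unit time with probability bounded below. Let
\[
S=\{y\in\wY:0<y\cdot(0,1)-qh<r/2\}.
\]
For measurable $A\subset S$, let $V$ be the periodic extension of $\varepsilon\mathbf 1_A$. Then $U_j^V=U_j-\mathcal G(VU_j^V)$. Using \eqref{eq:source}, fix $\varepsilon>0$, independent of $A$, so small that
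\[
|U_q^V/U_q-1|\le1/4\ \text{ on }S,\qquad\sup_S|U_n^V|\le2\sup_S|U_n|.
\]
Let $x\in\Gamma_n$. We apply \eqref{eq:collar} and \eqref{eq:point} with and without the potential:
\[
|U_q^V(x)|\asymp|U_n^V(y_q)|\lesssim|U_n(y_q)|\asymp|\hC_{n,q}|\asymp|U_q(x)| .
\]
Subtracting $U_q^V(x)$ from $U_q(x)$ gives
\[
\Big|\int_AG(x,y)U_q^V(y)\du y\Big|\lesssim|\hC_{n,q}|.
\]
Split $S$ into four sets $A$ according to the quadrant containing $G(x,y)U_q(y)$. On each of them the integrand lies in a sector of opening $3\pi/4$, and $|U_q^V|\gtrsim1$. Hence $\int_S|G(x,y)|\du y\lesssim|\hC_{n,q}|$.

Now let $u$ be admissible in the definition of $T(q,n)$. Take a cutoff $\chi(x_2)$ that rises from $0$ to $1$ between $qh+r/8$ and $qh+r/4$. Then $\Delta(\chi u)$ is bounded by a constant and vanishes in $\wY\cap\Omega\setminus S$. Since $\chi u=-\mathcal G\Delta(\chi u)$, we get $|u(x)|\lesssim|\hC_{n,q}|$.
\end{proof}

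\begin{proof}[Proof of Corollary~\ref{cor:band}]
Every matrix of bandwidth $N$ is at distance at least $\sup_q|\hC_{q+N+1,q}|$ from $\bC$. By \eqref{eq:decay}, \eqref{eq:point} and \eqref{eq:mult}, the entries at distance $N+1+j$ from the diagonal are bounded by a constant times $\theta^j$ times this supremum. The Schur test gives the first assertion.

In the bulk crystal, let $\mathcal T$ map continuous quasi-periodic data on $\Gamma_0$ to $u(\cdot+v_2)|_{\Gamma_0}$. Here $u$ is the bounded harmonic extension to $\{x_2>0\}$ that vanishes on the inclusions. This operator is compact, $\|\mathcal T\|<1$, and $T(q,n)=\|\mathcal T^{n-q}\|$. By Theorem~\ref{thm:quasi}, $\|\mathcal T^{j+k}\|\asymp\|\mathcal T^j\|\|\mathcal T^k\|>0$. Fekete's lemma shows that $\|\mathcal T^j\|$ is comparable to the $j$th power of the spectral radius, which is positive. The nonzero eigenvalues of $\mathcal T$ are exactly the multipliers $\zeta$ in the definition of $\eta(\alpha)$. So the spectral radius is $\eu^{-\eta(\alpha)}$, which proves the claim for the bulk crystal.

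For a line defect and $L\le q<n$, $T(q,n)$ has its bulk value. Rotating the plane by $\pi$ shows in the same way that the entries with $q<n\le-L$ are comparable to the bulk entries. The remaining cases follow from \eqref{eq:mult}.
\end{proof}

\section{Proof of the estimates for the full matrix}\label{sec:full}
\subsection{Reduction to lattice paths}
Let $\Sigma=[-\frac12,\frac12)v_1\cup[-\frac12,\frac12)v_2$. The crosses $\Sigma_z=y_z+\Sigma$ partition the union of the cell boundaries. Let $B_z=y_z+(-1,1)v_1+(-1,1)v_2$ and $\mathcal N=\{-1,0,1\}^2\setminus\{0\}$. The boundary of $B_z$ is covered by the crosses $\Sigma_{z+\omega}$, $\omega\in\mathcal N$.

For a bounded Borel function $\psi$ on $\Sigma$, solve the Dirichlet problem in $B_z\cap\Omega$ with data $\psi(\cdot-y_{z+\omega})$ on $\Sigma_{z+\omega}\cap\partial B_z$ and zero data elsewhere. Let $P^z_\omega\psi$ be the restriction of the solution to $\Sigma_z$, viewed as a function on $\Sigma$. The operator $P_\omega^z$ is positive and depends on $z$ only through its row. Harnack's inequality and Assumption~\ref{ass} give, with some $c>0$,
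\begin{equation}\label{eq:P}
\sup P^z_\omega\psi\lesssim\inf P^z_\omega\psi\quad(\psi\ge0),\qquad
P^z_\omega1\ge c,\qquad\sum_\omega P^z_\omega1\le1-c .
\end{equation}
For a lattice path $\fp=(z_0,\dots,z_t)$ with steps $\omega_i\in\mathcal N$, put
\[
P_\fp=P^{z_0}_{\omega_1}\cdots P^{z_{t-1}}_{\omega_t},\qquad W(\fp)=\sup P_\fp1,\qquad
\sG(z,z')=\sum_{\fp:z\to z'}W(\fp).
\]
By \eqref{eq:P}, $P_\fp1\asymp W(\fp)$ on all of $\Sigma$, and concatenation satisfies
\begin{equation}\label{eq:W}
W(\fp\fp')\asymp W(\fp)W(\fp').
\end{equation}
Also $\sG(z,z')\lesssim(1-c)^{|z-z'|_\infty}$. A single step has weight comparable to $1$. So $\sG$ changes by a bounded factor when either endpoint moves by one step.

\begin{lemma}\label{lem:G}
We have $U_{z'}\asymp\sG(z,z')$ on $\Sigma_z$, and $|C^{z'}_{z}|\asymp\sG(z,z')$ for $z\ne z'$. In particular $\sG(z,z')\asymp\sG(z',z)$.
\end{lemma}

\begin{proof}
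On $\Sigma_z$ we have $U_{z'}=\sum_\omega P^z_\omega(U_{z'}|_{\Sigma_{z+\omega}})+\chi_z$, where $\chi_z$ is the harmonic measure of $\partial D_{z'}$ in $B_z\cap\Omega$. It is comparable to $1$ if $y_z$ is a vertex of $Y_{z'}$, and it is zero otherwise. Iterating this identity gives the first claim.

Let $w_z$ be harmonic in $Y_z\cap\Omega$, equal to $1$ on $\partial Y_z$ and to $0$ on $\partial D_z$. For $z\ne z'$, the maximum principle gives $U_{z'}\asymp\sG(z,z')w_z$ in $Y_z\cap\Omega$. Both sides vanish on $\partial D_z$, so their normal derivatives are comparable. The flux of $w_z$ is the capacity of $D_z$ relative to $Y_z$. It is comparable to $1$ by Assumption~\ref{ass}.
\end{proof}

Put $g(k)=\sG((0,0),(k,0))$. By Lemma~\ref{lem:G}, $g(-k)\asymp g(k)$.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Split the paths from $z$ to $z'$ at their first visit to $z'$. Since $\sG(z',z')\lesssim1$, \eqref{eq:W} gives $\sG(z,z')\sG(z',z'')\lesssim\sG(z,z'')$. Hence $g(k)g(k')\lesssim g(k+k')$. By Fekete's lemma, $-|k|^{-1}\log g(k)$ tends to some $\gamma'\in(0,\infty)$. By Lemma~\ref{lem:G}, the limit in the theorem equals $\gamma'$ for all $n,q$.

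Let $u$ be a positive grounded field with multiplier $\eu^s$. The maximum principle outside $Y_z$ gives $U_z\lesssim u/u(y_z)$ there. So $g(k)\lesssim\eu^{-sk}$ for $k>0$, and $s\le\gamma'$. Conversely, for $0\le s<\gamma'$ the series $\sum_k\eu^{sk}U_{k,q}$ converges. Its sum has multiplier $\eu^s$, is positive and harmonic in $\Omega$, and vanishes on the inclusions outside row $q$. Normalize it at $y_0$, and let $q\to\infty$ and $s\uparrow\gamma'$ along a subsequence. By Harnack's inequality we obtain a positive grounded field with multiplier $\eu^{\gamma'}$.
\end{proof}

\subsection{The bulk crystal}
We use Birkhoff's theorem \cite{Bir} in the following form. Let $A$ be a positive operator on bounded Borel functions. Suppose that some power satisfies $A^j1\gtrsim1$ and $\sup A^j\psi\lesssim\inf A^j\psi$ for all $\psi\ge0$. Then the spectral radius of $A$ is a simple eigenvalue, its eigenfunction is comparable to $1$, and the rest of the spectrum lies in a smaller disk.

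In the bulk crystal, $P_\omega=P^z_\omega$ does not depend on $z$. The theorem applies to $P(\beta)=\sum_\omega\eu^{\beta\cdot\omega}P_\omega$ for $\beta\in\R^2$. Let $\eu^{\Lambda(\beta)}$ be its leading eigenvalue and $\phi_\beta$ its eigenfunction. Let $p_t(z)$ be the sum of $P_\fp1(0)$ over the paths of length $t$ from $0$ to $z$. The following lemma is proved in Appendix~\ref{app:llt}.

\begin{lemma}\label{lem:llt}
The function $\Lambda$ is analytic with positive definite Hessian. It satisfies $\Lambda(0)<0$ and tends to infinity at infinity. Let $K=\{\Lambda\le0\}$ and let $\xi$ be the support function of $K$. Then for $z\ne0$,
\[
\sum_{t\ge1}p_t(z)\asymp|z|^{-1/2}\eu^{-\xi(z)},\qquad\sum_{t\ge1}\frac{p_t(z)}t\asymp|z|^{-3/2}\eu^{-\xi(z)} .
\]
\end{lemma}

So the bulk version of $\sG$ satisfies $\sG_{\rm b}(0,z)\asymp E(z)$ for $z\ne0$.

\begin{proof}[Proof of Proposition~\ref{prop:K}]
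The symmetry in Lemma~\ref{lem:G} gives $\xi(-z)=\xi(z)$, so $K=-K$. A positive grounded field with multipliers $\eu^{\beta_i}$ restricts to a positive eigenfunction of $P(\beta)$ with eigenvalue $1$. Hence $\beta\in\partial K$.

Conversely, let $\beta\in\partial K$, and let $z'\to\infty$ in the direction of the outer normal at $\beta$. Then $\xi(z')-\xi(z'-z)\to\beta\cdot z$. A subsequence of $U_{z'}/U_{z'}(0)$ therefore converges to a positive grounded field $u$ with $u(y_z)\asymp\eu^{\beta\cdot z}$. Average $\eu^{-\beta\cdot z}u(\cdot+y_z)$ over $z$ in growing squares. Any limit of these averages has the required multipliers.
\end{proof}

For a nonzero integer $j$ and real $k$, put
\[
H_j(k)=|j|\,|(k,j)|^{-3/2}\eu^{-\xi(k,j)} .
\]
A bounded change of $k$, or of the nonzero index $j$, changes $H_j(k)$ by a bounded factor. In particular $H_1(k)\asymp H_{-1}(k)\asymp\langle k\rangle^{-3/2}\eu^{-\gamma_0|k|}$.

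\begin{lemma}\label{lem:cycle}
In the bulk crystal, consider the paths from $0$ to $(k,j)$ with $j\ne0$. Those that reach row $j$ only at their last step have total weight $\asymp H_j(k)$. So do those that never return to row $0$.
\end{lemma}

\begin{proof}
The vertical steps lie in $\{-1,0,1\}$. By the cycle lemma \cite{DM}, exactly $|j|$ of the $t$ cyclic shifts of a sequence of $t$ such steps with sum $j$ have the first property, and exactly $|j|$ have the second. By \eqref{eq:W}, a cyclic shift changes the weight by a bounded factor. So each total weight is comparable to $\sum_t|j|p_t(k,j)/t$, and Lemma~\ref{lem:llt} applies.
\end{proof}

\subsection{Decay along the defect}
From now on $D$ is a line defect. Outside the strip of rows $|n|\le L$, the operators $P^z_\omega$ are those of the bulk crystal.

\begin{proposition}\label{prop:renewal}
We have $g(k)\asymp\langle k\rangle^{-\mu}\eu^{-\gamma|k|}$, where either $\mu=0$ and $\gamma<\gamma_0$, or $\mu\in\{\frac12,\frac32\}$ and $\gamma=\gamma_0$. If $D\subsetneq D_{\rm b}$, then $\mu=0$. If $D\supsetneq D_{\rm b}$, then $\mu=\frac32$.
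\end{proposition}

\begin{proof}
Let $X=\Sigma\times\{-L,\dots,L\}$. Let $\sR_k$ be the operator on functions on $X$ obtained by summing $P_\fp$ over the paths that start in the strip, stop at their next visit to it, and move horizontally by $k$. By Lemma~\ref{lem:cycle},
\begin{equation}\label{eq:return}
\sR_k1\lesssim\langle k\rangle^{-3/2}\eu^{-\gamma_0|k|},\quad\text{with $\asymp$ on the rows $\pm L$}.
\end{equation}
So $\sR(s)=\sum_k\eu^{sk}\sR_k$ is norm continuous for $0\le s\le\gamma_0$. Any two rows of the strip are joined by a path of exactly $2L$ steps inside it. By \eqref{eq:P}, the power $\sR(s)^{2L+1}$ satisfies Birkhoff's condition. The leading eigenvalue $\varrho(s)$ is thus continuous, and $\varrho(0)<1$.

If $\varrho(\gamma_0)>1$, choose $s\in(0,\gamma_0)$ with $\varrho(s)=1$. Otherwise take $s=\gamma_0$. With the corresponding eigenfunction $\phi$, put
\[
\sQ_k\psi=\eu^{sk}\phi^{-1}\sR_k(\phi\psi),\qquad\sA_k=\sum_{t\ge0}(\sQ^{*t})_k,\qquad a(k)=\eu^{sk}g(k),
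\]
where $*$ is convolution in $k$. The $\sQ_k$ define a Markov chain on $\Z\times X$ that survives each step with probability $\varrho(s)\le1$. Let $M_t$ be its first coordinate, with $M_0=0$. From any initial state, the expected number of visits to column $k$ in any given row is comparable to $a(k)$. Stopping at the first visit shows that $a(k)\lesssim a(0)$. By symmetry, $a(-k)\lesssim\eu^{-2sk}$ for $k\ge0$.

We show that $a(k)\asymp k^{-\mu}$ for $k\ge1$. Theorem~\ref{thm:long} then gives $s=\gamma$.

\emph{Case $\varrho(\gamma_0)>1$.} The chain never dies, and it spends finite expected time in $\{M\le k\}$. So it jumps out of this set almost surely. By \eqref{eq:return},
\[
1\lesssim\sum_{i\le k}a(i)\eu^{-(\gamma_0-s)(k-i)}.
\]
Since $a$ is bounded, some $i$ within a bounded distance of $k$ has $a(i)\gtrsim1$. As $a(i+1)\asymp a(i)$, we get $a(k)\asymp1$.

\emph{Case $\varrho=\varrho(\gamma_0)<1$.} By \eqref{eq:P}, $\sum_k\|(\sQ^{*t})_k\|\lesssim\varrho^t$. If $t$ jumps add up to $k$, one of them has size at least $k/t$. Hence $\|(\sQ^{*t})_k\|\lesssim t\varrho^{t-1}(k/t)^{-3/2}$. Summing over $t$ gives $a(k)\lesssim k^{-3/2}$. A single jump gives the reverse bound.

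\emph{Case $\varrho(\gamma_0)=1$.} By \eqref{eq:return}, for small $\varepsilon>0$ the expectation of $\eu^{-\varepsilon M_1}$ lies between $1-C\sqrt\varepsilon$ and $1+C\varepsilon$. It is at most $1-c\sqrt\varepsilon$ if the chain starts in row $L$. With probability bounded below, the chain is in row $L$ after $2L$ steps of bounded size. Thus $1-\mathbb E\,\eu^{-\varepsilon M_{2L+1}}\asymp\sqrt\varepsilon$ from every state, and
\[
\sum_k\eu^{-\varepsilon k}a(k)\asymp\varepsilon^{-1/2}.
\]
Taking $\varepsilon=1/k$ bounds $\sum_{0\le i\le k}a(i)$ by $C\sqrt k$. Now take $\varepsilon=\Theta/k$ with $\Theta$ large and fixed. The terms with $i>k$ contribute at most $C\eu^{-\Theta/2}\varepsilon^{-1/2}$, and those with $i<0$ contribute $O(1)$. So for large $k$, with $a_2=a*a$,
\begin{equation}\label{eq:partial}
\sum_{0\le i\le k}a(i)\asymp\sqrt k,\qquad\sum_{l\le k}a_2(l)\asymp k .
\end{equation}
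Writing $M_t$ as the sum of its jumps gives the identity
\begin{equation}\label{eq:deriv}
k\sA_k1=\sum_{i+j+l=k}j\,\sA_i\sQ_j\sA_l1 .
\end{equation}
The terms with $j>0$ have a sum comparable to $\sum_{j\ge1}j^{-1/2}a_2(k-j)$. The terms with $j<0$ are negative, and their sum is $O\big(\sum_{j\ge1}\eu^{-sj}a_2(k+j)\big)$.

Let $B_k=\max_{1\le i\le k}\sqrt i\,a(i)$. For $k/2\le l\le k$, \eqref{eq:partial} gives
\[
a_2(l)\le2\sum_{i\le l/2}a(i)a(l-i)\lesssim1+B_k.
\]
Split the positive terms of \eqref{eq:deriv} at $j=\delta k$, where $0<\delta\le1/2$. We obtain
\[
\sqrt k\,a(k)\lesssim\delta^{-1/2}+\delta^{1/2}(1+B_k).
\]
A small fixed $\delta$ shows that $B_k$ is bounded. Hence $a_2$ is bounded, and the negative terms of \eqref{eq:deriv} contribute $O(1)$. The positive terms contribute at least a constant times $k^{-1/2}\sum_{0\le l<k}a_2(l)\asymp\sqrt k$. So $a(k)\asymp k^{-1/2}$.

\emph{Monotonicity.} The bulk crystal has $\mu=\frac12$ by Lemma~\ref{lem:llt}, so it has $\varrho(\gamma_0)=1$. Compare two line defects $D'\subsetneq D''$ with the same bulk and the same $L$. The maximum principle gives $\sR'(\gamma_0)\ge\sR''(\gamma_0)$. Apply both operators to the eigenfunction $\phi''$. By the strong maximum principle, the inequality is strict on a cross at a vertex of a cell where $D'$ and $D''$ differ. After $2L+1$ further applications of $\sR'(\gamma_0)$, the gap is bounded below on all of $X$. Hence $\varrho'(\gamma_0)>\varrho''(\gamma_0)$. Taking $D'$ or $D''$ to be $D_{\rm b}$ completes the proof.
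\end{proof}

\subsection{Arbitrary entries}
The following convolution estimates are proved in Appendix~\ref{app:conv}.

\begin{lemma}\label{lem:conv}
Let $i,j$ be nonzero integers, let $m\in\Z$, and put $N=|i|+|j|$ and $\Phi(s)=sm+\kappa_i(s)+\kappa_j(s)$.
\begin{enumerate}
\item[(a)] With $\Xi(m)=\max_{|s|\le\gamma_0}\Phi(s)$,
\[
(H_i*H_j)(m)\asymp N(N+|m|)^{-3/2}\eu^{-\Xi(m)}.
\]
\item[(b)] For integers $d\ge0$ and $l\ge1$, with $\Delta=1+|m|+d$,
\[
\sum_{a=1}^l(H_{-a}*H_{a+d})(m)\asymp\Delta^{-1/2}\eu^{-\xi(m,d)}\min\Big\{1,\frac{l(l+d)}\Delta\Big\}.
\]
\item[(c)] If $0<\gamma<\gamma_0$ and $\bar s$ maximizes $\Phi$ on $[-\gamma,\gamma]$, then
\[
(\eu^{-\gamma|\cdot|}*H_i*H_j)(m)\asymp\frac{\eu^{-\Phi(\bar s)}}{1+(\gamma-|\bar s|)\sqrt N}.
\]
\end{enumerate}
\end{lemma}

By (a), $H_i*H_j\asymp H_{i+j}$ when $ij>0$. Since $H_1\asymp H_{-1}$, it follows that $H_{\pm1}*H_j\asymp H_j$ for every $j\ne0$.

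\begin{proof}[Proof of Theorem~\ref{thm:full}]
By Lemma~\ref{lem:G} it suffices to estimate $\sG((p,q),(m,n))$, with $|z|$ replaced by $1+|z|$ in the algebraic factors. Each claimed expression changes by a bounded factor when $n$ or $q$ changes by one. In case (i) this holds because $\Phi$ changes by a function bounded in $C^1[-\gamma,\gamma]$ and $-\Phi''\asymp|n|+|q|$, so that $\bar s$ moves by $O(1/(1+|n|+|q|))$. We may therefore assume that $|n|,|q|>L$.

Cut each path that visits the strip at its first and last visits. By \eqref{eq:W} and Lemma~\ref{lem:cycle},
\begin{equation}\label{eq:split}
\sG((p,q),(m,n))\asymp\sG_{\rm av}+(H_{-q}*g*H_n)(m-p).
\end{equation}
Here $\sG_{\rm av}$ is the weight of the paths that avoid the strip. The same formula holds for $\sG_{\rm b}$, with the same $\sG_{\rm av}$ and with $g_{\rm b}(k)\asymp\langle k\rangle^{-1/2}\eu^{-\gamma_0|k|}$ in place of $g$. We use the exponent $\mu$ of Proposition~\ref{prop:renewal}.

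If $\mu=\frac12$, then $g\asymp g_{\rm b}$. So $\sG\asymp\sG_{\rm b}$, which is (ii).

If $\mu=0$, then $g\gtrsim g_{\rm b}$. So we may replace $\sG_{\rm av}$ by $\sG_{\rm b}$ in \eqref{eq:split}, and Lemma~\ref{lem:conv}(c) gives (i).

If $\mu=\frac32$, then $g\asymp H_1$, and the last term of \eqref{eq:split} is comparable to $H_{-q}*H_n$. For $nq<0$ we have $\sG_{\rm av}=0$ and $H_{-q}*H_n\asymp H_{n-q}$. This is (iii). For $nq>0$ we may assume by symmetry that $d=n-q\ge0$. Put $l=\min\{|n|,|q|\}-L$. Cut each path that avoids the strip when it first reaches its row closest to the strip. Lemma~\ref{lem:cycle} gives
\[
\sG_{\rm av}\asymp\sum_{a=1}^l(H_{-a}*H_{a+d})(m-p).
\]
Here we have shifted indices by one, and used $H_{\pm1}*H_j\asymp H_j$ for the term in which the closest row is that of an endpoint. The term $a=l$ is comparable to $H_{-q}*H_n$. Since $l(l+d)\asymp nq$, Lemma~\ref{lem:conv}(b) gives (iii).

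The three statements exclude each other, as one sees from $n=q=0$. The last assertion follows from Proposition~\ref{prop:renewal} and Lemma~\ref{lem:llt}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:best}]
Let $\beta\in K$ with $|\beta_1|\le\gamma$. Then $\xi(z)\ge\beta\cdot z$ and $\Phi(\bar s)\ge\Phi(\beta_1)\ge\beta\cdot z$. So $|C^{p,q}_{m,n}|\lesssim\eu^{-\beta\cdot z}$ in all three cases. The choices $\beta=(\pm\min\{\gamma,b_1\},0)$ and $\beta=(0,\pm b_2)$ show that the stated $\rho$ is admissible.

Conversely, Theorem~\ref{thm:long} forces $\rho\ge\eu^{-\gamma}$. For $n,q\ge|z|$ we have $|C^{p,q}_{m,n}|\gtrsim E(z)$. Let $z\to\infty$ at bounded distance from the ray spanned by the outer normal of $K$ at $(b_1,0)$. Then $\xi(z)=b_1z_1+O(1)$, which forces $\rho\ge\eu^{-b_1}$. In the same way $\rho\ge\eu^{-b_2}$.

For $\alpha=0$ the operator $\mathcal T$ is positive. The field with $\beta=(0,-b_2)$ is a positive eigenfunction of it, so $\eta(0)=b_2$. By \eqref{eq:bloch} and Corollary~\ref{cor:band}, $\sup_\alpha|\hC^\alpha_{n,q}|=|\hC^0_{n,q}|\asymp\eu^{-b_2|n-q|}$ for $n\ne q$.
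\end{proof}

\section{Concluding remarks}\label{sec:conclude}
For a line defect and $|\alpha|<\pi$, a tight-binding model of accuracy $\varepsilon$ needs bandwidth $\log(1/\varepsilon)/\eta(\alpha)+O(1)$, and plain truncation achieves it. The rate $\eta(\alpha)$ depends only on the bulk crystal. The rate and the prefactor along the defect are sensitive to the defect itself.

Theorems~\ref{thm:quasi} and \ref{thm:long} need no structure in the transverse direction. They cover, for instance, the dimerized interface of \cite{AHLMZ}. Theorem~\ref{thm:full} is proved only for line defects, and we have no comparable formula for the full matrix when the rows are arbitrary. We have not determined the decay at $\alpha=\pm\pi$, nor asymptotic constants. Three-dimensional crystals are not treated, and the proof of Lemma~\ref{lem:rearr} does not extend to them.

\appendix
\section{Local limit estimate}\label{app:llt}
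We prove Lemma~\ref{lem:llt} by the standard spectral method \cite{GH}. Analyticity of $\Lambda$ follows from Birkhoff's theorem and perturbation theory. By \eqref{eq:P}, $\Lambda(0)<0$ and $\eu^{\Lambda(\beta)}\gtrsim\max_\omega\eu^{\beta\cdot\omega}$. Below, $\beta$ ranges over a compact set and $\varphi\in[-\pi,\pi]^2$.

Fix $\omega'\in\mathcal N$. By \eqref{eq:P}, all the kernels $P_\omega P_{\omega'}(x,\cdot)$ dominate a fixed multiple of the measure $P_{\omega'}(0,\cdot)$. The differences of elements of $\mathcal N$ include $(1,0)$ and $(0,1)$, so
\[
\sum_\omega\eu^{\beta\cdot\omega}-\Big|\sum_\omega\eu^{(\beta+\iu\varphi)\cdot\omega}\Big|\gtrsim|\varphi|^2 .
\]
Apply the triangle inequality to the rest of each kernel. We get
\[
|P(\beta+\iu\varphi)^2\psi|\le(1-c|\varphi|^2)\eu^{2\Lambda(\beta)}\phi_\beta\quad\text{whenever }|\psi|\le\phi_\beta.
\]
Hence $\|P(\beta+\iu\varphi)^t\|\lesssim\eu^{t\Lambda(\beta)-ct|\varphi|^2}$. In particular the Hessian of $\Lambda$ is positive definite. Fourier inversion gives
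\begin{equation}\label{eq:fourier}
\eu^{\beta\cdot z-t\Lambda(\beta)}p_t(z)=\frac{\eu^{-t\Lambda(\beta)}}{4\pi^2}\int\eu^{-\iu\varphi\cdot z}P(\beta+\iu\varphi)^t1(0)\du\varphi\lesssim\frac1t .
\end{equation}
For small $\varphi$, we have $P(\beta+\iu\varphi)^t1(0)=\eu^{t\Lambda(\beta+\iu\varphi)}(A(\beta+\iu\varphi)+o(1))$ as $t\to\infty$, where $A$ is analytic and $A(\beta)>0$. Rescale $\varphi$ by $t^{-1/2}$ and use dominated convergence. Up to $o(1)$, the product of $t$ and the left side of \eqref{eq:fourier} is $A(\beta)$ times a nondegenerate Gaussian density at $(z-t\nabla\Lambda(\beta))/\sqrt t$. So the left side is $\asymp1/t$ when $t$ is large and $|z-t\nabla\Lambda(\beta)|\le\sqrt t$.

Given $z\ne0$, choose $\beta\in\partial K$ and $t_*\asymp|z|$ with $z=t_*\nabla\Lambda(\beta)$. Then $\beta\cdot z=\xi(z)$. For large $z$ we have just shown that $\eu^{\xi(z)}p_t(z)\asymp1/t$ when $|t-t_*|\le c\sqrt{t_*}$. Next apply \eqref{eq:fourier} at the point $\beta+c\frac{t_*-t}{t_*+t}\nabla\Lambda(\beta)$, with $c$ small. Taylor's formula gives
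\[
\eu^{\xi(z)}p_t(z)\lesssim\frac1t\exp\Big(-c'\frac{(t-t_*)^2}{t+t_*}\Big)\qquad(t\ge1).
\]
Summing over $t$ proves both estimates for large $z$. For bounded $z$ they hold because the sums are finite and positive.\qed

\section{Convolution estimates}\label{app:conv}
We prove Lemma~\ref{lem:conv}. Each summand changes by a bounded factor under a unit shift, so sums over $k$ may be replaced by integrals.

For $|s|<\gamma_0$, let $\tau(s)=\kappa_1(s)+\kappa_{-1}(s)$ be the length of the vertical chord of $K$ at $s$. Put $k_j=-\kappa_j'(s)$ and $\ell_j=|(k_j,j)|$. The vector $(k_j,j)$ is an outer normal of $K$ at an endpoint of this chord. Since $\partial K$ has positive curvature,
\begin{equation}\label{eq:curv}
\ell_j\asymp\frac{|j|}{\tau(s)},\qquad\partial_k^2\xi(k,j)\asymp\frac{j^2}{|(k,j)|^3}.
\end{equation}
The maximum $\Xi(m)$ is attained at an interior point $s=s(m)$, where $k_i+k_j=m$. If $\tau(s)$ is small, then $k_i$ and $k_j$ both have the sign of $s$. Therefore, for all real $m$ and all real nonzero $i,j$,
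\begin{equation}\label{eq:tau}
N+|m|\asymp N/\tau(s(m)).
\end{equation}

\emph{Proof of} (a). Fix $s=s(m)$ and $\tau=\tau(s)$. The function $I_j(k)=\xi(k,j)-sk-\kappa_j(s)$ is nonnegative and vanishes to second order at $k_j$. Put
\[
\widetilde H_j(k)=\eu^{sk+\kappa_j(s)}H_j(k)=|j|\,|(k,j)|^{-3/2}\eu^{-I_j(k)}.
\]
We must show that $(\widetilde H_i*\widetilde H_j)(m)\asymp N(N+|m|)^{-3/2}$.

Let $\beta$ be the endpoint of the chord with $\beta_2j=\kappa_j(s)$. The operators $\eu^{\beta\cdot\omega}\phi_\beta^{-1}P_\omega\phi_\beta$ define a Markov chain. By Lemma~\ref{lem:cycle}, $\sum_k\widetilde H_j(k)$ is comparable to the probability that this chain reaches row $j$. So the sum is bounded, and the same holds for $i$. For each $k$, one of $|(k,i)|$ and $|(m-k,j)|$ is at least $(N+|m|)/4$. The corresponding factor is $\lesssim N(N+|m|)^{-3/2}$. This proves the upper bound.

For the lower bound assume $|i|\le|j|$. Then $\ell_i\lesssim\ell_j\asymp N+|m|$. It suffices to find an interval of $k$ over which $\int\widetilde H_i\gtrsim1$, and on which $|(m-k,j)|\asymp\ell_j$ and $I_j(m-k)\lesssim1$. Let $c_0$ be a small constant.

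If $|i|\tau\le c_0$, we may assume $s>0$, the other sign being analogous. Then $k_i\ge2i^2$, and we take $k\in[i^2,2i^2]$. By \eqref{eq:curv}, $I_i(k)\lesssim\int_k^\infty i^2u^{-2}\du u\le1$, so $\widetilde H_i(k)\asymp i^{-2}$. Also $m-k\in[k_j,k_j+k_i]$, so $I_j(m-k)\lesssim\ell_i^2\tau^2/\ell_j\lesssim|i|\tau\le1$.

If $|i|\tau>c_0$, take $|k-k_i|\le\sigma=c\sqrt{\ell_i}/\tau$. For small $c$ we have $\sigma\le\frac12\min\{\ell_i,\ell_j\}$. By \eqref{eq:curv}, $I_i(k)+I_j(m-k)\lesssim\sigma^2\tau^2/\ell_i\lesssim1$. The integral of $\widetilde H_i$ over the interval is comparable to $\sigma|i|\ell_i^{-3/2}\asymp1$.

\emph{Proof of} (b). For real $a\ge0$ let $\Xi_a=\max_s\{sm+\kappa_d(s)+a\tau(s)\}$. This is the exponent in (a) for the pair $(-a,a+d)$, and $\Xi_0=\xi(m,d)$. Its derivative in $a$ is the value of $\tau$ at the maximizer. By \eqref{eq:tau}, $\Xi_a'\asymp(a+d)/(|m|+a+d)$. By (a), the sum is comparable to
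\[
\int_0^l(\Delta+a)^{-1/2}\,\Xi_a'\,\eu^{-\Xi_a}\du a .
\]
This is at most $\Delta^{-1/2}(\eu^{-\Xi_0}-\eu^{-\Xi_l})$, and $\Xi_l-\Xi_0\lesssim l(l+d)/\Delta$. For the lower bound, integrate only up to $l'=\min\{l,\Delta\}$ and use $\Xi_{l'}-\Xi_0\gtrsim l'(l'+d)/\Delta$.

\emph{Proof of} (c). By (a), we must estimate
\[
\int N(N+|k|)^{-3/2}\eu^{-F(k)}\du k,\qquad F(k)=\gamma|m-k|+\Xi(k).
\]
We have $\Xi'(k)=s(k)$. By \eqref{eq:tau}, $\Xi''\asymp1/N$ on every fixed range $|k|\le CN$. Assume $\bar s\ge0$, the other sign being analogous. Define $\bar k$ by $s(\bar k)=\bar s$. Then $|\bar k|\lesssim N$, and either $\bar k=m$, or $\bar k<m$ and $\bar s=\gamma$. In both cases $F(\bar k)=\Phi(\bar s)$. With $u=k-\bar k$,
\[
F(k)-F(\bar k)=\big[\gamma|m-k|-\gamma|m-\bar k|+\bar su\big]+\big[\Xi(k)-\Xi(\bar k)-\bar su\big].
\]
The first bracket is at least $(\gamma-\bar s)|u|$, with equality for $u\le0$. The second is comparable to $\min\{u^2/N,|u|\}$, by convexity. The algebraic factor is at most $N^{-1/2}$, and it is comparable to $N^{-1/2}$ for $|u|\le N$. So the integral is comparable to
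\[
N^{-1/2}\eu^{-\Phi(\bar s)}\min\big\{\sqrt N,(\gamma-\bar s)^{-1}\big\},
\]
which proves (c).\qed

\end{document}
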